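\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem*{conjecture}{Conjecture}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Term}{Term}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\begin{document}
\title{Martin's Maximum and cardinal correct inner models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caicedo and Veli\v{c}kovi\'c conjectured that two models $N\subseteq V$ of
Martin's Maximum with the same cardinals have the same $\omega_1$-sequences of
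ordinals. We prove that this is true up to an ordinal definable relabelling of
the ordinals, which does not depend on $N$. It follows that the conjecture holds
whenever $\HOD\subseteq N$. It also follows that if $N$ contains the bounded
subsets of a strong limit cardinal $\mu$ of cofinality $\omega$, then it contains
all subsets of $\mu$. The proof rests on Galvin--Hajnal ranks, and uses the
agreement on cardinals far above the sequences in question.

Finally, we show that the local version of the conjecture is false. Iterating
ultrapowers by towers, we obtain two models of Martin's Maximum which have the
same cardinals up to $\aleph_{\omega_m+1}$, for any given finite $m$, but
different countable subsets of $\aleph_\omega$. The full conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

Under a strong forcing axiom it is hard for a smaller model to resemble the
universe while missing one of its small sets. Cox and Viale~\cite{CoxViale} use
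this to show that certain towers of ideals are not presaturated. From the tower
they extract a transitive model of height $\omega_2$ which misses a real, and then
they contradict stationary reflection. Their argument descends from
Veli\v{c}kovi\'c's theorem~\cite{Vel} that, under Martin's Maximum (MM), an inner
model with the correct $\omega_2$ contains every subset of $\omega_1$. Caicedo and
Veli\v{c}kovi\'c~\cite{CV} reached the same conclusion when both models satisfy
BPFA, and proposed the following global form of this rigidity (see
\cite[Conjecture 1]{Viale} and \cite[Section 2]{GT}).

\begin{conjecture}
If $N\subseteq V$ are models of MM with the same cardinals, then they have the
same $\omega_1$-sequences of ordinals.
\end{conjecture}

Call an inner model \emph{cardinal correct} if it has the same cardinals as $V$.
The closest earlier work is by Viale~\cite{Viale}. He showed that under MM a
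cardinal correct inner model is correct about cofinality $\omega$, and that none
of its regular cardinals is a strong limit of cofinality $\omega_1$ in $V$. The
conjecture also led to the study of cardinal preserving elementary embeddings, by
Goldberg~\cite{GolComb} and Goldberg--Thei~\cite{GT}. Covering theorems for
cardinal correct models at singular cardinals of uncountable cofinality appear in
\cite{BCGHP}.

The usual way to cover small sets by sets of $N$ is to find in $N$ a partition of
a regular cardinal whose pieces are all stationary in $V$, and then to reflect the
pieces simultaneously. This works for set forcing extensions, and the same idea
lies behind the covering theorem for HOD in \cite{GolHOD}. It breaks down when $V$
destroys stationary sets of $N$ at every large regular cardinal. Our main theorem
needs no assumption about stationary sets, and no forcing axiom in $N$.

\begin{theorem}\label{thm_Main}
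Assume MM, and let $\mu$ be a strong limit cardinal of cofinality $\omega$. There
is a club $C_\mu\subseteq\mu^+$, definable from $\mu$, such that every
$\omega_1$-sequence of points of $C_\mu$ of countable cofinality belongs to every
cardinal correct inner model.
\end{theorem}

Let $e$ be the increasing enumeration of these points. Then $e$ is ordinal
definable, and $e\circ s\in N$ for every $s:\omega_1\to\mu^+$ and every cardinal
correct $N$. So the conjecture is true up to a definable relabelling. In several
situations the relabelling can be removed.

\begin{theorem}\label{thm_Cases}
Assume MM. Let $N$ be a cardinal correct inner model, and let $\mu$ be a strong
limit cardinal of cofinality $\omega$.
\begin{enumerate}
\item If $\HOD\subseteq N$, then $N$ contains every $\omega_1$-sequence of
ordinals.
\item If $N$ contains every bounded subset of $\mu$, then it contains every subset
of $\mu$.
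\item If the bounded subsets of $\mu$ all belong to some $N[g]\subseteq V$, where
$g$ is $N$-generic for a $\mu^+$-cc poset of $N$, then $N$ contains every
$\omega_1$-sequence from $\mu^+$.
\end{enumerate}
\end{theorem}

In (1) we do not assume that HOD is close to $V$. Part (2) rules out the most
obvious kind of counterexample, in which the models first differ at a singular
cardinal in the way that they do after Prikry forcing.

The proofs use the correctness of cardinals up to $\aleph_{\mu^+}$, although the
conclusions concern only $\mu^+$. Part (2) cannot be proved from correctness near
$\mu$ alone. Indeed, suppose $j:V\to M$ is elementary with critical point
$\kappa<\mu=j(\mu)$ and $V_\mu\subseteq M$. Then $M$ has the right cardinals up to
$\mu^{+\kappa}$, but it misses a subset of $\mu$ by Kunen's theorem (compare
\cite[Section 2]{GT}). Our last theorem shows that the conjecture can fail locally
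at the first possible place, and from a much weaker hypothesis.

\begin{theorem}\label{thm_Local}
Assume MM and that there is a huge cardinal. Let $2\le m<\omega$. Then there are a
generic extension $W$ and an inner model $N$ of $W$ such that:
\begin{itemize}
\item $N$ and $W$ both satisfy MM;
\item they have the same cardinals and cofinalities up to $\aleph_{\omega_m+1}$;
\item some countable subset of $\aleph_\omega$ belongs to $W$ but not to $N$.
\end{itemize}
\end{theorem}

We do not settle the conjecture. Theorem~\ref{thm_Main} leaves open the case in
which $N$ contains no unbounded subset of $C_\mu$ for any large $\mu$, and the
models of Theorem~\ref{thm_Local} disagree about larger cardinals.

Section~\ref{sec_Prelim} collects background on reflection, ranks, towers and term
forcing. Section~\ref{sec_Captured} studies the sets all of whose small subsets
lie in $N$, and shows that there are such sets of every order type.
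Section~\ref{sec_Main} bounds these order types by ranks, and deduces
Theorems~\ref{thm_Main} and~\ref{thm_Cases}. Section~\ref{sec_Local} proves
Theorem~\ref{thm_Local}, and is independent of Sections~\ref{sec_Captured}
and~\ref{sec_Main}. Section~\ref{sec_Questions} lists some questions.

\section{Preliminaries}\label{sec_Prelim}

Inner models are transitive, contain the ordinals, and satisfy ZFC. We write
$S^\nu_\omega$ for the set of ordinals below $\nu$ of cofinality $\omega$. The
terms $\kappa$-closed and $\kappa$-directed closed refer to families of size less
than $\kappa$.

\subsection{Martin's Maximum and reflection}

A set $P\subseteq[H_\nu]^\omega$ is \emph{projective stationary} iff
$\{x\in P \mid x\cap\omega_1\in A\}$ is stationary for each stationary
$A\subseteq\omega_1$.

\begin{fact}\label{fact_MM}
Assume MM.
\begin{enumerate}
\item \cite{FMS} $\nu^{\omega_1}=\nu$ for all regular $\nu\ge\omega_2$. In
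particular $2^{\omega_1}=\omega_2$, and $\mu^\omega=\mu^+$ when $\mu$ is singular
of cofinality $\omega$.
\item \cite{FJ} If $\nu\ge\omega_2$ is regular and $P\subseteq[H_\nu]^\omega$ is
projective stationary, there is a continuous $\in$-chain of length $\omega_1$ of
countable elementary submodels of $H_\nu$, all of which are in $P$.
\item \cite{Vel} An inner model with the correct $\omega_2$ contains
$\wp(\omega_1)$.
\item \cite{Larson} MM holds in every $\omega_2$-directed closed forcing
extension.
\end{enumerate}
\end{fact}

We use (2) in the following diagonal form. The game in the proof is of the kind
used in \cite{Vel}.

\begin{lemma}\label{lem_Diagonal}
Assume MM. Let $\nu\ge\omega_2$ be regular, and let $T_i\subseteq S^\nu_\omega$ be
stationary for each $i<\omega_1$. Then there is a continuous increasing sequence
$\langle\beta_i\mid i<\omega_1\rangle$ in $\nu$ such that $\beta_i\in T_i$ for
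club many $i$.
\end{lemma}

\begin{proof}
Let $P$ be the set of countable $x\subseteq H_\nu$ such that $x\cap\omega_1$ is an
ordinal and $\sup(x\cap\nu)\in T_{x\cap\omega_1}$. It is enough to show that $P$
is projective stationary. For then a chain $\langle x_i\mid i<\omega_1\rangle$ as
in Fact~\ref{fact_MM}(2) has $x_i\cap\omega_1=i$ for club many $i$, and we can let
$\beta_i=\sup(x_i\cap\nu)$.

Fix a stationary $A\subseteq\omega_1$ and a function
$F:[H_\nu]^{<\omega}\to H_\nu$, and write $\cl$ for closure under $F$. For
$i\in A$ consider the game of length $\omega$ in which I plays ordinals
$\alpha_n<\nu$ and II answers with $\gamma_n\in(\alpha_n,\nu)$. Player II wins iff
$\cl(i\cup\{\gamma_n\mid n<\omega\})\cap\omega_1=i$. This game is open for I, so
it is determined.

Suppose I has a winning strategy for each $i\in A$. Since $\nu>\omega_1$ is
regular, there is a single sequence $\langle\gamma_n\mid n<\omega\rangle$ which is
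a legal response to all of these strategies. But
$\cl(i\cup\{\gamma_n\mid n<\omega\})\cap\omega_1=i$ for club many $i$, a
contradiction.

So II has a winning strategy for some $i\in A$. Choose $\beta\in T_i$ above
$\omega_1$ which is closed under this strategy and satisfies
$\cl(\beta)\cap\nu=\beta$. Let I play a cofinal sequence in $\beta$. The resulting
set $x=\cl(i\cup\{\gamma_n\mid n<\omega\})$ has $x\cap\omega_1=i$ and
$\sup(x\cap\nu)=\beta$.
\end{proof}

\subsection{Galvin--Hajnal ranks and the club $C_\mu$}

Let $D$ be an infinite set. A \emph{cone} is a set of the form
$\{x\in\wp_{\omega_1}(D)\mid a\subseteq x\}$ with $a\subseteq D$ countable. A
subset of $\wp_{\omega_1}(D)$ is \emph{null} iff it is disjoint from some cone.
The null sets form a proper $\sigma$-ideal. For non-null $A$ and $f,g:A\to\Ord$,
write $g<_Af$ iff $\{x\in A\mid g(x)\ge f(x)\}$ is null. This relation is
wellfounded. Following Galvin and Hajnal~\cite{GH}, let $\|f\|_A$ be the rank of
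$f$ in it.

We write $r_\tau(\beta)$ for the rank of the function with constant value $\beta$
on all of $\wp_{\omega_1}(D)$, where $|D|=\tau$. The next two lemmas are standard.

\begin{lemma}\label{lem_Partition}
If a non-null set $A$ is partitioned into $\langle A_n\mid n<\omega\rangle$ and
$f:A\to\Ord$, then $\|f\|_A$ is the minimum of $\|f\rest A_n\|_{A_n}$ over the
non-null pieces $A_n$.
\end{lemma}

\begin{proof}
Restriction to a non-null piece preserves the order, so it does not lower ranks.
Conversely, we show by induction on $\alpha$, for all $f$, that $\|f\|_A\ge\alpha$
if $f$ has rank at least $\alpha$ on each non-null piece. Given $\alpha'<\alpha$,
choose $g_n<_{A_n}f\rest A_n$ of rank at least $\alpha'$ on each such piece. Let
$g$ be their union, extended by $0$. Then $g<_Af$, and $\|g\|_A\ge\alpha'$ by
induction.
\end{proof}

\begin{lemma}\label{lem_Bound}
Let $\mu$ be a strong limit cardinal of cofinality $\omega$. Then
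$r_\tau(\beta)<\mu^+$ for all infinite $\tau<\mu$ and all $\beta<\mu^+$.
\end{lemma}

\begin{proof}
Partition $\beta$ into sets $B_n$ of size less than $\mu$. Each ordinal below
$r_\tau(\beta)$ is the rank of a function into $\beta$. By
Lemma~\ref{lem_Partition}, it is therefore equal to $\|g\|_A$ for some non-null
$A\subseteq\wp_{\omega_1}(\tau)$, some $n$, and some $g:A\to B_n$. There are at
most $\mu$ such functions $g$.
\end{proof}

\begin{definition}
For $\mu$ a strong limit cardinal of cofinality $\omega$, let $C_\mu$ be the set
of limit ordinals $\gamma\in(\mu,\mu^+)$ such that $r_\tau(\beta)<\gamma$ for all
infinite $\tau<\mu$ and all $\beta<\gamma$.
\end{definition}

By Lemma~\ref{lem_Bound}, $C_\mu$ is club in $\mu^+$.

\subsection{Towers, collapses and term forcing}\label{subsec_Towers}

This subsection is needed only in Section~\ref{sec_Local}.

A \emph{$(\kappa,\delta)$-tower}, for $\delta$ inaccessible, is a tower of normal
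measures of height $\delta$ whose direct limit embedding $j:V\to M$ has critical
point $\kappa$ and satisfies $j(\kappa)=\delta$ and ${}^{<\delta}M\subseteq M$
(see \cite[Theorem 24.11]{Kanamori}). Each element of $M$ has the form $j(f)(a)$,
where $a\in V_\delta$ and the domain of $f$ is in $V_\delta$. Consequently $j$ is
continuous at ordinals of cofinality at least $\delta$, we have
$|j(\delta)|=\delta$, and $j$ fixes the inaccessibles above $\delta$. Below a huge
cardinal there is an unbounded set $A$ such that there is an
$(\alpha,\beta)$-tower whenever $\alpha<\beta$ are in $A$
\cite[Proposition 23]{Eskew}.

For $\kappa$ regular and $\delta>\kappa$ Mahlo, let $E(\kappa,\delta)$ be the
Easton support product of the trees ${}^{<\kappa}\alpha$, over the inaccessible
$\alpha\in(\kappa,\delta)$. This is a version of Shioya's Easton
collapse~\cite{Shioya}. It is $\kappa$-directed closed and $\delta$-cc, has size
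$\delta$, and forces $\delta=\kappa^+$.

The poset $\Term(P,\dot Q)$ consists of the $P$-names for elements of $\dot Q$,
ordered by $\sigma\le\sigma'$ iff $1\Vdash\sigma\le\sigma'$. We identify
equivalent names. For the following see \cite[Sections 14 and 22]{Cummings}.

\begin{fact}\label{fact_Term}
\begin{enumerate}
\item If $\dot Q$ is forced to be $\kappa$-directed closed, then
$\Term(P,\dot Q)$ is $\kappa$-directed closed. If $\delta>|P|$ is weakly compact
and $\dot Q$ is forced to be $\delta$-cc, then $\Term(P,\dot Q)$ is $\delta$-cc.
\item A generic for $P\times\Term(P,\dot Q)$ induces a generic for $P*\dot Q$, by
evaluating the terms. Likewise a generic for a full support product of term posets
induces a generic for the corresponding full support iteration of length
$\omega$.
\item (McAloon) Let $\alpha>\kappa$ be inaccessible. Let $R$ be a separative poset
of size at most $\alpha$, in which descending sequences of length less than
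$\kappa$ have greatest lower bounds. Then ${}^{<\kappa}\alpha$ embeds densely into
$R\times{}^{<\kappa}\alpha$, by a map which preserves the top element.
\end{enumerate}
\end{fact}

\section{Sets captured by a cardinal correct model}\label{sec_Captured}

Throughout this section and the next, we assume MM and fix a cardinal correct
inner model $N$. Note that each set in $N$ has the same cardinality in $N$ as in
$V$.

\begin{definition}
A set $X\subseteq N$ is \emph{captured} iff every subset of $X$ of size at most
$\omega_1$ belongs to $N$.
\end{definition}

\begin{lemma}\label{lem_Basic}
Let $X\subseteq N$, and suppose that each subset of $X$ of size at most $\omega_1$
is contained in a member of $N$ of size at most $\omega_2$. Then $X$ is captured,
and $N$ contains every sequence from $X$ of length at most $\omega_1$.
\end{lemma}

\begin{proof}
Let $A\in N$ have size at most $\omega_2$, and let $y\subseteq A$ have size at
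most $\omega_1$. An injection in $N$ sends $y$ to a bounded subset of $\omega_2$,
and a second one sends this to a subset of $\omega_1$. So $y\in N$ by
Fact~\ref{fact_MM}(3). For sequences, apply this to $\omega_1\times A$.
\end{proof}

In particular, the image and the closure of a captured set under a finitary
function in $N$ are captured.

For a regular $\nu\ge\omega_2$ and $f:\nu\to\Ord$, let
\[
\St(f):=\{a\mid f^{-1}\{a\}\cap S^\nu_\omega\text{ is stationary in }V\}.
\]
The next lemma is Ulam's argument. To our knowledge, the idea of applying it to a
matrix from an inner model is due to P.~Larson.

\begin{lemma}\label{lem_Ulam}
For each uncountable cardinal $\tau$ there is $f:\tau^+\to\tau$ in $N$ such that
$\St(f)$ is unbounded in $\tau$.
\end{lemma}

\begin{proof}
Working in $N$, choose injections $e_\beta:\beta\to\tau$ for $\beta<\tau^+$. Let
$f_\alpha(\beta)=e_\beta(\alpha)$ for $\beta>\alpha$, and $f_\alpha(\beta)=0$
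otherwise. Suppose that each $\St(f_\alpha)$ is bounded in $\tau$. Then there are
$\zeta<\tau$ and $A\subseteq\tau^+$ of size $\tau$ with
$\St(f_\alpha)\subseteq\zeta$ for all $\alpha\in A$. A union of $\tau$ many
nonstationary subsets of $\tau^+$ is nonstationary. So some $\beta>\sup A$
satisfies $e_\beta[A]\subseteq\zeta$, which is impossible because $e_\beta$ is
injective.
\end{proof}

The following is due to Viale~\cite{Viale} for cofinality $\omega$, and for strong
limit cardinals. We need it for all cardinals.

\begin{lemma}\label{lem_Cofinality}
If $\kappa>\omega_1$ is regular in $N$, then $\cf(\kappa)>\omega_1$. Hence $N$ and
$V$ have the same ordinals of cofinality $\omega$, and of cofinality $\omega_1$.
\end{lemma}

\begin{proof}
Suppose $\cf(\kappa)\le\omega_1$, and let $f:\kappa^+\to\kappa$ be as in
Lemma~\ref{lem_Ulam}. Call $h:\omega_1\to\kappa$ \emph{large} iff it maps every
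club onto a cofinal subset of $\kappa$. There is a large function, whether
$\cf(\kappa)$ is $\omega$ or $\omega_1$.

Let $h$ be large. By Lemma~\ref{lem_Diagonal} there is a continuous increasing
sequence $\langle\beta^h_i\mid i<\omega_1\rangle$ in $\kappa^+$ such that
$f(\beta^h_i)>h(i)$ for club many $i$. Let $\gamma_h$ be its supremum. Then $f$
maps every club in $\gamma_h$ cofinally into $\kappa$. Since $\kappa$ is regular
in $N$, it follows that $\cf^N(\gamma_h)=\kappa$. In particular
$\cf(\kappa)=\omega_1$.

Fix a continuous increasing cofinal map $b:\omega_1\to\kappa$. Working in $N$,
choose a continuous increasing cofinal map $d_\gamma:\kappa\to\gamma$ for each
$\gamma<\kappa^+$ of cofinality $\kappa$. If $h$ is large, then
$d_{\gamma_h}(b(i))=\beta^h_i$ for club many $i$. Thus
\begin{equation}\label{eq_Dominate}
(f\circ d_{\gamma_h})(b(i))>h(i)\quad\text{for club many }i.
\end{equation}
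The functions $b\circ g$, with $g:\omega_1\to\omega_1$ increasing, are large, and
there are only $\omega_2$ of them. So the ordinals $\gamma_{b\circ g}$ are bounded
by some $\gamma^*<\kappa^+$. In $N$ there is $G:\kappa\to\kappa$ which eventually
dominates all of the functions $f\circ d_\gamma$ with $\gamma<\gamma^*$. Choose an
increasing $g$ such that $b(g(i))\ge G(b(i))$ for all $i$. Then
\eqref{eq_Dominate} fails for $h=b\circ g$.
\end{proof}

\begin{corollary}\label{cor_Unbounded}
Every uncountable cardinal $\tau$ has an unbounded captured subset.
\end{corollary}

\begin{proof}
Let $f$ be as in Lemma~\ref{lem_Ulam}. We show that $\St(f)$ is captured. Let
$y\subseteq\St(f)$ be nonempty of size at most $\omega_1$. List it as
$\langle a_i\mid i<\omega_1\rangle$, with each element appearing stationarily
often. Lemma~\ref{lem_Diagonal} gives a continuous increasing sequence with
$f(\beta_i)=a_i$ for club many $i$. By Lemma~\ref{lem_Cofinality}, its supremum
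has a club subset $D\in N$ of order type $\omega_1$. Then $y\subseteq f[D]$, and
Lemma~\ref{lem_Basic} applies.
\end{proof}

The next lemma is where the correctness of large cardinals enters. A captured set
which is large in cardinality must pass through many cardinals, and $N$ can read
off their indices.

\begin{lemma}\label{lem_OrderType}
For every ordinal $\xi$ there is a captured set $I\subseteq\xi$ of order type
$\xi$.
\end{lemma}

\begin{proof}
Working in $N$, choose injections $e_\beta:\beta\to|\beta|$ for
$\beta<\aleph_{\xi+1}$. By Corollary~\ref{cor_Unbounded} there is a captured
$X\subseteq\aleph_{\xi+1}$ of size $\aleph_{\xi+1}$. We may assume that $X$ is
closed under the map $(\alpha,\beta)\mapsto e_\beta(\alpha)$. Let
\[
J:=\{\eta\le\xi\mid X\cap[\aleph_\eta,\aleph_{\eta+1})\ne\emptyset\}.
\]
The map which sends an infinite $\beta<\aleph_{\xi+1}$ to the index of $|\beta|$
belongs to $N$. So $J$ is captured.

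We show by induction on $\eta\le\xi+1$ that
\[
|X\cap\aleph_\eta|\le\aleph_{\otp(J\cap\eta)}.
\]
This is clear for $\eta=0$. It passes from $\eta$ to $\eta+1$ trivially if
$\eta\notin J$. Suppose $\eta\in J$. For each
$\beta\in X\cap[\aleph_\eta,\aleph_{\eta+1})$, the map $e_\beta$ injects
$X\cap\beta$ into $X\cap\aleph_\eta$. So every proper initial segment of
$X\cap\aleph_{\eta+1}$ has size at most $\aleph_{\otp(J\cap\eta)}$, and the bound
for $\eta+1$ follows.

Now let $\eta$ be a limit. If $J\cap\eta$ is bounded in $\eta$, then
$X\cap\aleph_\eta=X\cap\aleph_{\eta'}$ for some $\eta'<\eta$. Otherwise every
proper initial segment of $X\cap\aleph_\eta$ has size less than
$\aleph_{\otp(J\cap\eta)}$. In either case the bound holds.

Taking $\eta=\xi+1$ gives $\otp(J)=\xi+1$. So $I=J\cap\xi$ is as required.
\end{proof}

\section{Ranks and captured sets}\label{sec_Main}

Fix a strong limit cardinal $\mu$ of cofinality $\omega$. By
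Lemma~\ref{lem_Cofinality}, it has cofinality $\omega$ in $N$ too.

\subsection{Proof of Theorem \ref{thm_Main}}

We build a single captured set $Z$, and show that it contains
$C_\mu\cap S^{\mu^+}_\omega$. By Lemma~\ref{lem_Basic} this proves the theorem.

Let $H=(H_{\mu^{++}})^N$, and fix Skolem functions for $H$ in $N$. For $y\in N$
with $y\subseteq H$, let $\cl(y)$ be the closure of $y$ under these functions and
under the formation of $\omega$-sequences, as computed in $N$. If
$|y|\le\omega_1$, then $|\cl(y)|\le\omega_2$. So $\cl(y)$ is closed under all
$\omega$-sequences of $V$, by Lemma~\ref{lem_Basic}.

Let $X\subseteq\mu^+$ be unbounded and captured, and set
\[
Z:=\bigcup\{\cl(y)\mid y\subseteq X\text{ is countable}\}.
\]
This union is countably directed. Therefore $Z\prec H$ and
${}^\omega Z\subseteq Z$, and clearly $Z\cap\mu^+$ is unbounded in $\mu^+$. Each
subset of $Z$ of size $\omega_1$ is contained in $\cl(y)$ for some $y\subseteq X$
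of size at most $\omega_1$. So $Z$ is captured. Fix in $Z$ an increasing sequence
$\langle\mu_n\mid n<\omega\rangle$ of infinite cardinals which is cofinal in
$\mu$.

The first claim says that any other captured set is generated over $Z$ by
boundedly many ordinals below $\mu$.

\begin{claim}\label{clm_Generate}
Let $\xi\in Z\cap\mu^+$ be nonzero, and let $I\subseteq\xi$ be captured. Then
there is $n<\omega$ such that every $\zeta\in I$ has the form $F(\eta)$, for some
$F:\mu_n\to\xi$ in $Z$ and some $\eta<\mu_n$.
\end{claim}

\begin{proof}
Otherwise choose a counterexample $\zeta_n\in I$ for each $n$. The sequence
$s=\langle\zeta_n\mid n<\omega\rangle$ is in $N$, because $I$ is captured. Since
$\mu^\omega=\mu^+$, there is a surjection $u:\mu^+\to({}^\omega\xi)^N$ in $H$, and
hence there is one in $Z$. Say $s=u(\alpha)$.

Pick $\alpha'\in Z$ with $\alpha<\alpha'<\mu^+$, and a surjection
$g:\mu\to\alpha'$ in $Z$. Then $\alpha=g(\eta)$ for some $n$ and some
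$\eta<\mu_n$. Define $F:\mu_n\to\xi$ by $F(\eta')=u(g(\eta'))(n)$. Then $F\in Z$
and $F(\eta)=\zeta_n$, contrary to the choice of $\zeta_n$.
\end{proof}

The second claim bounds the amount by which such generators can stretch an
ordinal.

\begin{claim}\label{clm_Rank}
If $\xi$ and $I$ are as in Claim~\ref{clm_Generate}, then
$\otp(I)\le r_\tau(\otp(Z\cap\xi))$ for some infinite $\tau<\mu$.
\end{claim}

\begin{proof}
Take $n$ from Claim~\ref{clm_Generate}, and write $\zeta=F_\zeta(\eta_\zeta)$ for
$\zeta\in I$. Let $\mathcal R=Z\cap\wp(\mu_n\times\mu_n)$. Let $D$ be the disjoint
union of $\mu_n$ and $\mathcal R$, and let $\tau=|D|$. Then
$\tau\le2^{\mu_n}<\mu$.

Consider a countable $x\subseteq D$ such that $x\cap\mu_n$ is infinite and
$x\cap\mathcal R$ is nonempty; this holds on a cone. We find a map
$t_x:x\cap\mu_n\to Z\cap\mu_n$ such that, for all $\eta,\eta'\in x\cap\mu_n$ and
all $R\in x\cap\mathcal R$,
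\begin{equation}\label{eq_Realize}
(\eta,\eta')\in R\ \Longrightarrow\ (t_x(\eta),t_x(\eta'))\in R.
\end{equation}
Enumerate $x\cap\mu_n$ without repetitions as $\langle\nu_i\mid i<\omega\rangle$,
and list $x\cap\mathcal R$ as $\langle R_l\mid l<\omega\rangle$. Let
$p=\{(i,i',l)\mid(\nu_i,\nu_{i'})\in R_l\}$. Both $p$ and
$\langle R_l\mid l<\omega\rangle$ belong to $Z$, since ${}^\omega Z\subseteq Z$.

So $Z$ contains the tree of all $t\in{}^{<\omega}\mu_n$ such that
$(t(i),t(i'))\in R_l$ whenever $(i,i',l)\in p$ and $i,i',l<|t|$. The sequence
$\langle\nu_i\mid i<\omega\rangle$ is a branch of this tree. By the absoluteness
of wellfoundedness there is an infinite branch in $N$. This branch is in $H$, so
by elementarity there is an infinite branch $t\in Z$. Let $t_x(\nu_i)=t(i)$.

For $\zeta\in I$ define
\[
f_\zeta(x):=\otp\bigl(Z\cap F_\zeta(t_x(\eta_\zeta))\bigr)
\]
when $x$ is as above and $\eta_\zeta\in x$. Let $f_\zeta(x)=0$ otherwise. Since
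$F_\zeta(t_x(\eta_\zeta))$ is an element of $Z\cap\xi$, the values of $f_\zeta$
are below $\otp(Z\cap\xi)$.

Suppose $\zeta<\zeta'$ are in $I$. The relation
$R=\{(\eta,\eta')\mid F_\zeta(\eta)<F_{\zeta'}(\eta')\}$ belongs to $\mathcal R$,
and contains the pair $(\eta_\zeta,\eta_{\zeta'})$. By \eqref{eq_Realize}, on a
cone of $x$ we have
\[
F_\zeta(t_x(\eta_\zeta))<F_{\zeta'}(t_x(\eta_{\zeta'})).
\]
Both sides are in $Z$, so $f_\zeta(x)<f_{\zeta'}(x)$ on this cone. Thus the ranks
of the functions $f_\zeta$ increase strictly with $\zeta\in I$, and they are all
below $r_\tau(\otp(Z\cap\xi))$.
\end{proof}

Now let $\gamma\in C_\mu$ have cofinality $\omega$. Let $\xi<\mu^+$ be the least
ordinal in $Z\setminus\gamma$, and let
\[
\beta:=\otp(Z\cap\xi)=\otp(Z\cap\gamma).
\]
By Lemma~\ref{lem_OrderType} there is a captured $I\subseteq\xi$ of order type
$\xi$. So Claim~\ref{clm_Rank} gives an infinite $\tau<\mu$ with
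\[
\gamma\le\xi\le r_\tau(\beta).
\]
Since $\gamma\in C_\mu$, this is impossible if $\beta<\gamma$. Therefore
$\beta=\gamma$, and in particular $Z\cap\gamma$ is cofinal in $\gamma$. As
$\cf(\gamma)=\omega$ and ${}^\omega Z\subseteq Z$, we conclude that
$\gamma\in Z$. This proves Theorem~\ref{thm_Main}. \qed

\subsection{Proof of Theorem \ref{thm_Cases}}

All three parts come from one criterion.

\begin{corollary}\label{cor_Criterion}
If $N$ contains an unbounded subset of $C_\mu$, then $N$ contains every
$\omega_1$-sequence from $\mu^+$.
\end{corollary}

\begin{proof}
Let $B\in N$ be such a subset. Let $B'\in N$ be the set of limit points of $B$
which have cofinality $\omega$ in $N$. Then
$B'\subseteq C_\mu\cap S^{\mu^+}_\omega$, so $B'$ is captured by
Theorem~\ref{thm_Main}. Its increasing enumeration is a bijection in $N$ between
$\mu^+$ and $B'$.
\end{proof}

Part (1) follows at once, because $C_\mu\in\HOD$ and $\mu$ can be taken
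arbitrarily large. For the other parts we need an absoluteness lemma.

\begin{lemma}\label{lem_Absolute}
If $N$ contains every bounded subset of $\mu$, then $C_\mu\in N$.
\end{lemma}

\begin{proof}
Fix an infinite $\tau<\mu$. Since $\mu$ is a strong limit, $N$ contains
$\wp_{\omega_1}(\tau)$ and all of its subsets, and is correct about which of them
are null. Moreover, $N$ contains every function from such a subset into a member
of $N$ of size less than $\mu$.

It suffices to show that $\|f\|_A=\|f\|^N_A$ for all non-null $A$ and all
$f:A\to\mu^+$ in $N$, for then $C_\mu=(C_\mu)^N$. Clearly $\|f\|^N_A\le\|f\|_A$.
We prove by induction on $\alpha$, for all such $A$ and $f$, that
$\|f\|_A\ge\alpha$ implies $\|f\|_A^N\ge\alpha$.

Let $\alpha'<\alpha$. In $V$ choose $g<_Af$ with $\|g\|_A\ge\alpha'$. We may
assume that $g$ maps into some $\beta<\mu^+$. In $N$, partition $\beta$ into sets
$B_n$ of size less than $\mu$, and let $A_n=g^{-1}[B_n]$. Then the sequence
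$\langle A_n\mid n<\omega\rangle$ belongs to $N$, and so does each $g\rest A_n$.

If $A_n$ is non-null, then $\|g\rest A_n\|_{A_n}\ge\alpha'$. By induction the same
is true in $N$, and hence $\|f\rest A_n\|^N_{A_n}>\alpha'$. Applying
Lemma~\ref{lem_Partition} in $N$ gives $\|f\|^N_A>\alpha'$.
\end{proof}

For (3), note that $N[g]$ is cardinal correct, since it lies between $N$ and $V$.
So $C_\mu\in N[g]$ by Lemma~\ref{lem_Absolute}. By the $\mu^+$-cc, $C_\mu$
contains a club from $N$. Now apply Corollary~\ref{cor_Criterion}.

For (2), fix in $N$ an enumeration of the bounded subsets of $\mu$ in order type
$\mu$. Let $A\subseteq\mu$. By (3), with the trivial poset, the sequence of
indices of the sets $A\cap\mu_n$ belongs to $N$. Hence $A\in N$. \qed

\section{Consistency of a failure at $\aleph_\omega$}\label{sec_Local}

We now prove Theorem~\ref{thm_Local}. The model $N$ will be a generic extension of
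an $\omega$-step iteration of $V$ by towers. As in \cite[Section 6]{CoxViale}, each
tower embedding is lifted through a forcing extension. Collapsing a chain of such
cardinals to the $\aleph_n$ goes back to Foreman~\cite{Foreman}. The absorption
below is Shioya's~\cite{Shioya}, and the lifting argument is
Magidor's~\cite{Magidor}.

\subsection{The posets}

Let $\kappa_{-1}=\omega_m$. Choose $\kappa_0<\kappa_1<\cdots$ and, for each $n$, a
$(\kappa_n,\kappa_{n+1})$-tower with embedding $j_n:V\to M_n$. Each $\kappa_n$
with $n\ge0$ is measurable. Let $\lambda=\sup_n\kappa_n$.

Let $P_0$ be trivial, let $P_{n+1}=P_n*\dot E(\kappa_{n-1},\kappa_n)$, and let $P$
be the full support limit. Let $\dot R_n$ be a $P_n$-name for the part of
$E(\kappa_{n-1},\kappa_{n+1})$ with coordinates in $[\kappa_n,\kappa_{n+1})$. For
$n<\omega$ define
\begin{align*}
T_n&:=\Term(P_n,\dot E(\kappa_{n-1},\kappa_n)), & L_n&:=\Term(P_n,\dot R_n),\\
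K_{n+1}&:=j_n(L_{n+1}), & S_n&:=\prod_{l>n}(T_l\times K_l),
\end{align*}
where the product has full support. Finally let $Q:=P_1\times L_0\times S_0$.

By Fact~\ref{fact_Term}, $T_n$ and $L_n$ are $\kappa_{n-1}$-directed closed. The
first is $\kappa_n$-cc of size $\kappa_n$, and the second is $\kappa_{n+1}$-cc of
size $\kappa_{n+1}$. By the closure of $M_n$, the poset $K_{n+1}$ is
$\kappa_{n+1}$-directed closed in $V$. So $S_n$ is $\kappa_n$-directed closed.

The poset $K_{n+1}$ has size $\kappa_{n+2}$, and it is $\kappa_{n+2}$-cc in $V$.
To see this, suppose $\{j_n(f_\xi)(a)\mid\xi<\kappa_{n+2}\}$ is an antichain. We
may assume that $a$ and the domain of $f_\xi$ do not depend on $\xi$. Color each
pair $\xi<\xi'$ by a point $x$ at which $f_\xi(x)$ and $f_{\xi'}(x)$ are
incompatible. By weak compactness, we obtain an antichain of size $\kappa_{n+2}$
in $L_{n+1}$, a contradiction.

Let $W$ be a $Q$-generic extension of $V$. Since $Q$ is $\omega_m$-directed
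closed, $W$ satisfies MM. For each $n\ge1$, $Q$ is the product of a $\kappa_n$-cc
poset and the $\kappa_n$-closed poset $K_n\times S_n$. By Easton's lemma, $Q$
preserves $\kappa_n$ and does not give $\lambda^+$ cofinality less than
$\kappa_n$. So it preserves $\lambda^+$. Also $|Q|=\lambda^\omega=\lambda^+$.
Hence:
\begin{equation}\label{eq_W}
\text{$Q$ preserves the cardinals $\le\omega_m$, each $\kappa_n$ for $n\ge1$, and
all cardinals $\ge\lambda$.}
\end{equation}
Similarly, $P$ is $\omega_m$-directed closed and preserves all cardinals
$\ge\lambda$. In $V^P$ the cardinals between $\omega_m$ and $\lambda$ are exactly
the $\kappa_n$ for $n\ge0$.

\subsection{Lifting one embedding}

\begin{lemma}\label{lem_Step}
Let $A\times\ell\times t$ be $V$-generic for $P_{n+1}\times L_n\times T_{n+1}$,
and let $A*G$ be the generic for $P_{n+2}$ induced by $A$ and $t$. Then
$V[A\times\ell\times t]$ contains an $M_n$-generic filter for $j_n(P_{n+2})$ which
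includes $j_n[A*G]$.
\end{lemma}

\begin{proof}
Write $j=j_n$, $\rho=\kappa_{n-1}$, $\kappa=\kappa_n$ and $\delta=\kappa_{n+1}$.
Then $j(P_{n+1})=P_n*\dot E(\rho,\delta)$.

Work first in $V'=V[A\rest P_n]$, where $E(\rho,\delta)=E(\rho,\kappa)\times R_n$.
Let $T'$ be the Easton support product of the posets
$\Term(E(\rho,\kappa),{}^{<\kappa}\alpha)$, over the inaccessible
$\alpha\in(\kappa,\delta)$. Here the tree ${}^{<\kappa}\alpha$ is computed in the
extension. Since $|E(\rho,\kappa)|=\kappa$, each Easton subset of
$(\kappa,\delta)$ in the extension is covered by one in $V'$. So $T'$ is dense in
$\Term(E(\rho,\kappa),\dot E(\kappa,\delta))$. Applying Fact~\ref{fact_Term}(3) at
each coordinate, we see that $R_n$ embeds densely into $T'\times R_n$.

Evaluating the terms in $t$ and $\ell$ by $A\rest P_n$ gives a generic for
$T'\times R_n$ over $V[A]$. It therefore gives a generic for $R_n$, and with it a
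$V$-generic $B$ for $j(P_{n+1})$ which extends $A$. Note that $G\in V[B]$. The
embedding $j$ lifts to $j:V[A]\to M_n[B]$. By the $\delta$-cc, $M_n[B]$ is closed
under sequences of length less than $\delta$ in $V[B]$.

Now work in $V[B]$, and let $E^*=E(\delta,j(\delta))^{M_n[B]}$. For
$\alpha<\delta$, let $m_\alpha$ be the coordinatewise union of
$j[G\rest\alpha]$. By the closure of $M_n[B]$, this is a condition in $E^*$.
Moreover $m_\beta\rest j(\alpha)=m_\alpha$ for $\alpha<\beta<\delta$.

The maximal antichains of $E^*$ in $M_n[B]$ can be listed in order type $\delta$.
Each of them is supported below some $j(\alpha)$ with $\alpha<\delta$, because $j$
is continuous at $\delta$. We build a descending sequence
$\langle q_\xi\mid\xi<\delta\rangle$ in $E^*$, each term of which is compatible
with every $m_\beta$. At limit stages take coordinatewise unions. Given $q_\xi$,
choose $\alpha\ge\xi$ such that $q_\xi$ and the $\xi$th antichain are supported
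below $j(\alpha)$. Let $q_{\xi+1}$ be a common extension of $q_\xi$, $m_\alpha$
and a member of that antichain, with support still below $j(\alpha)$. It is
compatible with every $m_\beta$, since $m_\beta\rest j(\alpha)=m_\alpha$ for
$\beta>\alpha$.

This sequence generates an $M_n[B]$-generic filter $G^*$ which includes $j[G]$.
Then $B*G^*$ is as required.
\end{proof}

\subsection{The inner model}

Let $N_0=V$ and $i_0=\mathrm{id}$. Given $i_n:V\to N_n$, let
$k_n=i_n(j_n):N_n\to N_{n+1}$, and let
\[
i_{n+1}=k_n\circ i_n=i_n\circ j_n.
\]
This is a linear iteration by internal towers, so its direct limit $M$ is
wellfounded by the usual minimal counterexample argument. Let $i:V\to M$ and
$k_{n,\omega}:N_n\to M$ be the limit maps.

Let $c_n=i_n(\kappa_n)$ be the critical point of $k_n$. Since
$j_0,\dots,j_{n-1}$ fix $\kappa_{n+1}$, we have
\[
c_n<k_n(c_n)=i_n(\kappa_{n+1})=\kappa_{n+1}<c_{n+1}.
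\]
Hence $i(\kappa_n)=\kappa_{n+1}$ for $n\ge0$, and $i(\lambda)=\lambda$.

Working in $W$, we construct filters $A_n\times\ell_n\times s_n$ which are
$N_n$-generic for $i_n(P_{n+1}\times L_n\times S_n)$. For $n=0$ take the generic
for $Q$. Given the $n$th triple, write $s_n=t\times\ell'\times s$, where the three
factors are generic for $i_n(T_{n+1})$, $i_n(K_{n+1})$ and $i_n(S_{n+1})$. Define
the next triple as follows.
\begin{itemize}
\item Let $A_{n+1}$ be obtained by applying Lemma~\ref{lem_Step} in $N_n$ to
$A_n\times\ell_n\times t$. It is $N_{n+1}$-generic for $i_{n+1}(P_{n+2})$.
\item Let $\ell_{n+1}=\ell'$. It is a filter on $i_n(K_{n+1})=i_{n+1}(L_{n+1})$.
\item Let $s_{n+1}$ be the filter generated by $k_n[s]$. It is $N_{n+1}$-generic
for $i_{n+1}(S_{n+1})$. Indeed $i_n(S_{n+1})$ is $\kappa_{n+1}$-closed in $N_n$,
and every element of $N_{n+1}$ has the form $k_n(f)(a)$ with
$|\mathrm{dom}(f)|^{N_n}<\kappa_{n+1}$.
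\end{itemize}
In $N_{n+1}$, the poset $i_{n+1}(P_{n+2})$ is $c_{n+1}$-cc and the poset
$i_{n+1}(S_{n+1})$ is $c_{n+1}$-closed. So $A_{n+1}$ and $s_{n+1}$ are mutually
generic, by Easton's lemma. Also $\ell'$ is generic over
$N_n[A_n\times\ell_n\times t\times s]$, which includes
$N_{n+1}[A_{n+1}\times s_{n+1}]$. Thus the new triple is $N_{n+1}$-generic.

Let $G_n$ be the $N_n$-generic for $i_n(P)$ which is induced by $A_n$ and the
$T$-components of $s_n$. Lemma~\ref{lem_Step} and the definition of $s_{n+1}$ give
$k_n[G_n]\subseteq G_{n+1}$. Every dense set in $M$ is the image of a dense set in
some $N_n$. So $\bigcup_nk_{n,\omega}[G_n]$ generates an $M$-generic filter $G$
for $i(P)$. Let
\[
N:=M[G].
\]
Then $N$ is an inner model of $W$. It satisfies MM, because $M$ does and $i(P)$ is
$\omega_m$-directed closed in $M$.

We next compare cardinals. By elementarity, the cardinals of $N$ between
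$\omega_m$ and $\lambda$ are exactly $\kappa_1,\kappa_2,\dots$, and $N$ has the
same cardinals as $M$ from $\lambda$ on. By \eqref{eq_W}, $N$ and $W$ therefore
have the same cardinals up to $\lambda$, and $\lambda=\aleph_\omega$ in both.

The map $i$ is continuous at regular cardinals above $\lambda$, since each $i_n$
is. It is also continuous at ordinals of cofinality less than $\kappa_0$. Suppose
that $\sigma\ge\lambda$ is a cardinal with $i(\sigma)=\sigma$. Then
$i(\sigma^+)=(\sigma^+)^M\le\sigma^+$, so $i(\sigma^+)=\sigma^+$. By induction,
$i(\lambda^{+\xi})=\lambda^{+\xi}$ for all $\xi\le\omega_m+1$. Thus $M$ computes
these cardinals correctly, and $N$ and $W$ have the same cardinals up to
$\aleph_{\omega_m+1}$. The uncountable regular cardinals of $N$ in this range are
successor cardinals, so the cofinalities agree as well.

Finally, let $c=\{c_n\mid n<\omega\}$. This is a subset of $\lambda$ of order type
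$\omega$, and it belongs to $V$. Suppose $c\in N$. Since $i(P)$ is countably
closed in $M$, we have $c\in M$. So $c=k_{n,\omega}(y)$ for some $n$ and some $y$
of order type $\omega$, and then $c=k_{n,\omega}[y]$. But $c_n$ is the critical
point of $k_{n,\omega}$, so it is not in the range of this map. This contradiction
completes the proof of Theorem~\ref{thm_Local}. \qed

\section{Questions}\label{sec_Questions}

By Corollary~\ref{cor_Criterion}, a positive answer to the following would prove
the conjecture.

\begin{question}
Assume MM, and let $N$ be cardinal correct. Are there arbitrarily large $\mu$ such
that $N$ contains an unbounded subset of $C_\mu$?
\end{question}

In Theorem~\ref{thm_Local}, the number $m$ is fixed before the models are built.

\begin{question}
Can two models $N\subseteq W$ of MM have the same cardinals up to
$\aleph_{\omega_\omega}$, but different countable subsets of $\aleph_\omega$?
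\end{question}

The proofs of Lemma~\ref{lem_Cofinality} and Corollary~\ref{cor_Unbounded} use
stationary reflection, which does not follow from PFA.

\begin{question}
Does Theorem~\ref{thm_Main} hold under PFA, for inner models which contain
$\wp(\omega_1)$? In particular, can a forcing which preserves PFA and cardinals
change the cofinality of an inaccessible cardinal to $\omega_1$?
\end{question}

\end{document}
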